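\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AG}{\mathbb{AG}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ld}[1]{L^{\dagger}_{#1}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pev}{\partial\mathrm{ev}}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\Map}{Map}
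\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}

\title{Evaluation maps and transfers, one circle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reeh, Schlank, and Stapleton proved that the evaluation maps
$(S^1)^n\x\LL^nX\to X$ can be made natural with respect to transfers along
finite covers. We give a short proof of their theorem. After rotating loops,
their $n$th functor becomes the product of a fixed torus with the $n$th iterate
of a single functor, which is constructed by path lifting. The same splitting
yields their formulas for bisets.
\end{abstract}

\tableofcontents

\section{Introduction}

Maps of spaces and transfers along finite covers together form the category
$\Cov$, whose morphisms are spans $X\leftarrow E\to Y$ with left leg a finite
cover. Applying the free loop space functor $\LL$ to both legs gives an
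endofunctor of $\Cov$, which recovers the transfer in topological Hochschild
homology \cite{LM}. The evaluation map
\[
S^1\x\LL X\to X
\]
is not natural for this choice of transfers, because a loop in $X$ need not lift
to a loop in $E$. Motivated by character theory for fusion systems, Reeh,
Schlank, and Stapleton \cite{RSS1} found another choice for which it is natural.
The purpose of this paper is to simplify the proof of their result.

Write $S^1=\R/\Z$, $T^n=(S^1)^n$, and $\LL^nX=\Map(T^n,X)$. A \emph{forward map}
is a span whose left leg is an identity, that is, an ordinary map of spaces.

\begin{theorem}[{\cite[Theorems 1.1 and 2.13]{RSS1}}]\label{thmMain}
There are functors $\Ld n\colon\Cov\to\Cov$, for $n\geq0$, such that:
\begin{enumerate}
\item[(i)] $\Ld0=\Id$.
\item[(ii)] $\Ld n(X)=T^n\x\LL^nX$ for every space $X$.
\item[(iii)] Each $\sigma\in\Sigma_n$, acting by
$(s,f)\mapsto(\sigma s,f\circ\sigma^{-1})$, is a natural automorphism of $\Ld n$.
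\item[(iv)] $\Ld n(h)=T^n\x\LL^n(h)$ for every forward map $h$.
\item[(v)] The maps $\ev(s,f)=f(s)$ define a natural transformation
$\Ld n\Rightarrow\Id$.
\item[(vi)] If $\pev\colon S^1\x\LL^{n+1}X\to\LL^nX$ is given by
$\pev(r,f)=f(-,r)$, then $T^n\x\pev$ is a natural transformation
$\Ld{n+1}\Rightarrow\Ld n$.
\item[(vii)] For $n,m\geq0$, the maps
\[
\iota((s,r),f)=\bigl(r,\ u\mapsto(s,f(-,u))\bigr),
\qquad s\in T^n,\quad r,u\in T^m,
\]
define a natural transformation $\Ld{n+m}\Rightarrow\Ld m\Ld n$. Each of them is
an embedding onto the subspace where the $m$-fold loop has constant
$T^n$-coordinate. This subspace is a deformation retract of a union of
components.
\end{enumerate}
On classifying spaces of finite groups, $\Ld n$ is given by an explicit formula
in terms of bisets, and the theorem holds for the Burnside category with a
finite cyclic group in place of $S^1$.
\end{theorem}

Our functors are equal to those of \cite{RSS1}; see Remark \ref{remSame} and
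Proposition \ref{propFormula}. The extension to fusion systems announced in
\cite{RSS1} is a theorem of the sequel \cite{RSS2}. We do not reprove it, but we
do prove the statements (i)--(vii) for bisets on which it builds.

\subsection{Splitting off the torus}

The construction in \cite{RSS1} winds an $n$-fold loop around itself, keeping a
variable point $s\in T^n$ fixed, until it lifts. Functoriality is then checked in
four cases, and (vii) is proved by a long comparison of iterated winding maps.
We remove both $s$ and $n$ from the construction.

To remove $s$, we use the homeomorphism
\begin{equation}\label{eqShear}
\theta\colon T^n\x\LL^nX\to T^n\x\LL^nX,\qquad
\theta(s,f)=\bigl(s,\ t\mapsto f(s+t)\bigr),
\end{equation}
which turns evaluation at $s$ into evaluation at $0$. Evaluation at $0$ ignores
the torus factor, and it is the $n$th iterate of the map $\e\colon\LL X\to X$,
$\e(f)=f(0)$. So it suffices to find one extension $\Lambda$ of $\LL$ to $\Cov$
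for which $\e$ is natural, and to put
\begin{equation}\label{eqDef}
\Ld n(S)=\theta^{-1}\circ\bigl(T^n\x\Lambda^n(S)\bigr)\circ\theta
\end{equation}
for every span $S$. Functoriality of $\Lambda$ is a single computation with
paths, and (vii) comes from the identity $\Lambda^{n+m}=\Lambda^m\Lambda^n$. We
never use that $\LL$ preserves finite covers. The proof also works as it stands
for arbitrary topological spaces, a case for which \cite{RSS1} needs its
appendix.

\subsection{The splitting for finite groups}

For a finite group $G$, the components of $\LL BG$ are the spaces $BC_G(a)$, and
$\theta$ becomes the automorphism $(t,z)\mapsto(t,a^tz)$ of $\Z\x C_G(a)$. The
functor $\Lambda$ restricts a $(G,H)$-biset to $C_G(a)$ and sorts its orbits
among the components of $\LL BH$. Conjugating by $\theta$ gives the formula of
\cite{RSS1}. This replaces the algebraic models built there for the pullback
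cover, its liftable part, and the winding map.

\subsection*{Attribution}

The idea of replacing a loop by its least power that lifts is taken from
\cite{RSS1}, whose authors credit discussions with Malkiewich. It also appears
in the classical evaluation of the group-theoretic transfer
\cite[Chapter 5]{Isaacs}. The deduction of (vi) from (v) and (vii) is from
\cite{RSS1} as well, and $\theta$ is the familiar shear map of a group action.
Our contribution is the splitting \eqref{eqDef} and the proof based on it.

\section{Finite covers and iterated free loops}\label{secCov}

As in \cite{RSS1}, we work in the category $\Top$ of spaces having the homotopy
type of a CW complex, with the compact-open topology on mapping spaces. It is
closed under finite covers, and under $\LL$ and finite products \cite{Milnor}.
Covers may have empty fibers. A morphism from $X$ to $Y$ in $\Cov$ is an
isomorphism class of spans
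\[
S=\bigl(X\xleftarrow{\ \pi\ }E\xrightarrow{\ h\ }Y\bigr)
\]
with $\pi$ a finite cover, and spans are composed by pullback. In particular,
precomposing with a forward map pulls back the cover, while postcomposing changes
only the right leg. A space $A$ gives an endofunctor $A\x-$ of $\Cov$, and a map
$A\to A'$ gives a natural transformation between two such endofunctors.

We use the exponential law for maps out of tori
\cite[Propositions A.14 and A.16]{Hatcher} to identify $\LL^{n+m}X$ with
$\LL^m(\LL^nX)$, the last $m$ variables being the outer ones. We also regard
points of $\LL^nX$ as $\Z^n$-periodic maps $\R^n\to X$. Beyond this, we need
three facts about covers \cite[Propositions 1.30, 1.33, and the proof of
1.34]{Hatcher}: they have the homotopy lifting property for all spaces; a map
from $\R^n$ lifts through any point over its value at $0$; and two lifts of the
same map agree on an open and closed set.

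\subsection{The functor $\Lambda$}

For a finite cover $\pi\colon E\to X$, let
\[
\LL^nX\x_XE=\{(f,e)\in\LL^nX\x E\mid f(0)=\pi(e)\}.
\]
This is a finite cover of $\LL^nX$. For a point $(f,e)$ in it, let
$\tf\colon\R^n\to E$ be the lift of $f$ with $\tf(0)=e$. A translate of $\tf$ by
a vector $v\in\Z^n$ is another lift of $f$, so
\begin{equation}\label{eqRigid}
\tf(t+v)=\tf(t)\text{ for one }t\in\R^n
\quad\Longrightarrow\quad
\tf(t+v)=\tf(t)\text{ for all }t\in\R^n.
\end{equation}
In this subsection $n=1$.

\begin{lemma}\label{lemWind}
For each $(f,e)\in\LL X\x_XE$, the integers $j$ with $\tf(j)=e$ are the multiples
of a positive integer $k$, and $k$ is a period of $\tf$. The map
\[
w\colon\LL X\x_XE\to\LL E,\qquad w(f,e)(t)=\tf(kt),
\]
is continuous.
\end{lemma}

\begin{proof}
By \eqref{eqRigid}, these integers are exactly the integer periods of $\tf$, so
they form a subgroup of $\Z$. The points $\tf(j)$, $j\in\Z$, lie in one finite
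fiber, so two of them coincide. By \eqref{eqRigid} again, the subgroup is nonzero.

Put $P=\LL X\x_XE$. Homotopy lifting, applied on successive unit intervals, shows
that $(f,e,t)\mapsto\tf(t)$ is continuous on $P\x\R$. For each $j\in\Z$, the maps
$(f,e)\mapsto\tf(j)$ and $(f,e)\mapsto e$ lift the same map $P\to X$, so they
agree on an open and closed set. Since $k$ is the least positive $j$ for which
they agree, $k$ is locally constant. Thus $\tf(kt)$ is continuous on $P\x\R$, and
hence on its quotient $P\x S^1$.
\end{proof}

\begin{definition}
Let $\Lambda(X)=\LL X$. For a span $S$ as above, let $\Lambda(S)$ be the span
\[
\LL X\longleftarrow\LL X\x_XE\xrightarrow{\ \LL(h)\circ w\ }\LL Y.
\]
\end{definition}

\begin{prop}\label{propLambda}
The construction $\Lambda$ is a functor $\Cov\to\Cov$ that agrees with $\LL$ on
forward maps. For any space $A$, the maps $\e(f)=f(0)$ and
$\tau(a,f)=(t\mapsto(a,f(t)))$ define natural transformations
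\[
\e\colon\Lambda\Rightarrow\Id
\qquad\text{and}\qquad
\tau\colon A\x\Lambda(-)\Rightarrow\Lambda(A\x-).
\]
\end{prop}

\begin{proof}
If $\pi=\id$, then $k=1$ and $\Lambda(S)=\LL(h)$. In particular, $\Lambda$
preserves identities.

Let $S'=(Y\xleftarrow{\pi'}E'\xrightarrow{h'}Z)$ be a second span. The loop
$h\circ w(f,e)$ starts at $h(e)$, so both $\Lambda(S')\circ\Lambda(S)$ and
$\Lambda(S'\circ S)$ have as left leg the cover
\[
\{(f,e,e')\mid f(0)=\pi(e),\ h(e)=\pi'(e')\}\to\LL X.
\]
Fix a point $(f,e,e')$, and let $\gamma\colon\R\to E'$ be the lift of
$h\circ\tf$ starting at $e'$. The loop $h\circ w(f,e)$ lifts to the path
$t\mapsto\gamma(kt)$. Therefore the right leg of $\Lambda(S')\circ\Lambda(S)$
sends our point to
\[
t\mapsto h'\gamma(kk't),
\]
where $k'$ is the least positive integer with $\gamma(kk')=e'$. On the other
hand, the lift of $f$ to $E\x_YE'$ is the path $(\tf,\gamma)$. At integer times,
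its first coordinate equals $e$ exactly at the multiples of $k$. So the least
positive integer at which it returns to $(e,e')$ is $kk'$, and the right leg of
$\Lambda(S'\circ S)$ gives the same loop. Hence $\Lambda$ is a functor.

Both $\e\circ\Lambda(S)$ and $S\circ\e$ consist of the cover $\LL X\x_XE$ and the
right leg $(f,e)\mapsto h(e)$. Both $\tau\circ(A\x\Lambda(S))$ and
$\Lambda(A\x S)\circ\tau$ consist of the cover $A\x(\LL X\x_XE)$ and the right leg
$(a,f,e)\mapsto(t\mapsto(a,h\tf(kt)))$, because $\tau(a,f)$ lifts to the path
$t\mapsto(a,\tf(t))$, which has the same periods as $\tf$.
\end{proof}

\subsection{From $\Lambda$ to $\Ld n$}

Let $(f,e)\in\LL^nX\x_XE$. By \eqref{eqRigid}, the restrictions of $\tf$ to the
lines parallel to the $i$th axis all have the same integer periods. Let $k_i$ be
the least positive one, which exists by Lemma \ref{lemWind}. For $t\in\R^n$,
write $kt=(k_1t_1,\dotsc,k_nt_n)$.

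\begin{lemma}\label{lemIterate}
The $n$th iterate $\Lambda^n$ takes $S$ to the span
\[
\LL^nX\longleftarrow\LL^nX\x_XE\longrightarrow\LL^nY
\]
with right leg $(f,e)\mapsto(t\mapsto h\tf(kt))$. Consequently, every permutation
of the $n$ variables is a natural automorphism of $\Lambda^n$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Assume the description for $n$. The cover in
$\Lambda(\Lambda^n(S))$ is then
\[
\LL^{n+1}X\x_{\LL^nX}(\LL^nX\x_XE)=\LL^{n+1}X\x_XE.
\]
At a point $(f,e)$ of this space, the loop $u\mapsto f(-,u)$ in $\LL^nX$ lifts to
the path $u\mapsto(f(-,u),\tf(0,u))$, whose least positive integer period is
$k_{n+1}$. For each $u$, the lift of $f(-,u)$ through $\tf(0,u)$ is $\tf(-,u)$,
whose least periods are $k_1,\dotsc,k_n$. So the right leg of $\Lambda^n(S)$
carries the path to $u\mapsto(t\mapsto h\tf(k_1t_1,\dotsc,k_nt_n,u))$.
Substituting $u=k_{n+1}t_{n+1}$ completes the induction.

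The last claim follows because permuting the variables of $f$ permutes the
variables of $\tf$ and the integers $k_i$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(i)--(vii)]
Put $F_n=T^n\x\Lambda^n(-)$. We have three natural transformations,
\begin{equation}\label{eqThree}
\sigma\colon F_n\Rightarrow F_n,\qquad
\ev_0\colon F_n\Rightarrow\Id,\qquad
\iota\colon F_{n+m}\Rightarrow F_mF_n,
\end{equation}
where $\sigma$ and $\iota$ are the maps in the theorem and $\ev_0(s,f)=f(0)$. The
first is natural by Lemma \ref{lemIterate}. The second is the projection to
$\Lambda^n$ followed by $n$ applications of $\e$. The third interchanges the two
torus factors and then applies $\tau$, with $A=T^n$, a total of $m$ times:
\[
T^m\x T^n\x\Lambda^m\Lambda^n
\Rightarrow T^m\x\Lambda(T^n\x\Lambda^{m-1}\Lambda^n)
\Rightarrow\dotsb
\Rightarrow T^m\x\Lambda^m(T^n\x\Lambda^n).
\]

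Define $\Ld n$ on objects by (ii) and on spans by \eqref{eqDef}. As a conjugate
of $F_n$ it is a functor, and $\theta\colon\Ld n\Rightarrow F_n$ is a natural
isomorphism. So is the horizontal composite
$\Theta=F_m(\theta)\circ\theta\colon\Ld m\Ld n\Rightarrow F_mF_n$. Property (i) is
clear. We next observe four identities between forward maps:
\begin{equation}\label{eqFour}
\theta\circ\sigma=\sigma\circ\theta,\qquad
\theta\circ F_n(h)=F_n(h)\circ\theta,\qquad
\ev=\ev_0\circ\theta,\qquad
\Theta\circ\iota=\iota\circ\theta.
\end{equation}
The first three are immediate from \eqref{eqShear}, as $F_n(h)=T^n\x\LL^n(h)$.
Both sides of the fourth send $((s,r),f)$ to
\[
\bigl(r,\ u\mapsto(s,\ t\mapsto f(s+t,r+u))\bigr).
\]
The second identity is (iv). The other three write $\sigma$, $\ev$, and $\iota$
as composites of the transformations \eqref{eqThree} with the natural
isomorphisms $\theta^{\pm1}$ and $\Theta^{-1}$. This proves (iii), (v), and the
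naturality in (vii). Property (vi) follows, since $T^n\x\pev$ is the composite of
$\iota\colon\Ld{n+1}\Rightarrow\Ld1\Ld n$ and $\ev\colon\Ld1\Ld n\Rightarrow\Ld n$.

It remains to describe the image of $\iota$. We have
$\LL^m(T^n\x\LL^nX)=\LL^mT^n\x\LL^{n+m}X$. Up to the order of the factors, $\iota$
is thus the product of an identity map with the inclusion $T^n\to\LL^mT^n$ of the
constant maps. This inclusion has a left inverse, so it is an embedding. Its
image is a deformation retract of the component of null-homotopic maps: write
such a map $g$ as $g(0)+\widetilde g$ modulo $\Z^n$, where
$\widetilde g\colon T^m\to\R^n$ vanishes at $0$, and scale $\widetilde g$ to zero.
\end{proof}

\begin{remark}\label{remSame}
By \eqref{eqDef} and Lemma \ref{lemIterate}, the cover in $\Ld n(S)$ consists of
the triples $(s,f,e)$ with $f(s)=\pi(e)$. The right leg sends such a triple to
$(s,h\circ g)$, where $g$ is the lift of $t\mapsto f(s+k(t-s))$ with $g(s)=e$.
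Here $k_i$ is the least power of the $i$th coordinate loop of $f$ at $s$ that
lifts to a loop at $e$. This is the winding map of \cite[Definition 2.7]{RSS1},
so the two constructions give the same functor.
\end{remark}

\section{Bisets and the splitting for finite groups}\label{secGroups}

We now prove the last sentence of Theorem \ref{thmMain}. Its precise form is
given by Proposition \ref{propFormula} and Theorem \ref{thmGroups}, which recover
\cite[Proposition 3.31 and Theorem 3.33]{RSS1}.

\subsection{The functor $\Lambda$ on the Burnside category}

The objects of $\AG_+$ are finite formal unions of finite groups. A morphism
between groups $G$ and $H$ is an isomorphism class of finite $H$-free
$(G,H)$-bisets, composition is the balanced product, and morphisms between unions
are matrices. Group completion of the morphism monoids gives the Burnside
category $\AG$. The transitive bisets are
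\[
[R,\ph]_G^H=(G\x H)\big/\bigl((gr,y)\sim(g,\ph(r)y)\bigr),
\qquad R\leq G,\quad\ph\colon R\to H,
\]
and they are classified by the pair $(R,\ph)$ up to conjugation in $G$ and $H$.
The forward maps are those with $R=G$, that is, the homomorphisms. Let
$\Ho(\Cov)$ be the quotient of $\Cov$ in which right legs are taken up to
homotopy. We use two standard facts.

\begin{enumerate}
\item[(A)] There is a fully faithful functor $B\colon\AG_+\to\Ho(\Cov)$ that takes
$[R,\ph]_G^H$ to the span $BG\leftarrow EG/R\simeq BR\xrightarrow{B\ph}BH$ and
preserves disjoint unions and cartesian products. This combines the
classifications of covers and of maps between aspherical spaces with the double
coset formula; see \cite[Section 5]{Miller} for the version with groupoids.

\item[(B)] Sending $f\in\LL^nBG$ to the tuple $a=(a_1,\dotsc,a_n)$ of its
coordinate loops identifies the components of $\LL^nBG$ with the conjugacy
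classes of commuting $n$-tuples in $G$. The components are aspherical, and
evaluation at $0$ identifies $\pi_1(\LL^nBG,f)$ with the centralizer $C_G(a)$.
This follows from the long exact sequence of the evaluation fibration, whose
fiber is weakly equivalent to the conjugation $G$-set $\Hom(\Z^n,G)$.
\end{enumerate}

Thus $\LL^nBG\simeq B(\LL^nG)$, where $\LL^nG=\coprod_{[a]}C_G(a)$. We identify the
centralizers of conjugate tuples by conjugation. Two choices of conjugating
element differ by an inner automorphism, so they give the same biset.

By (B), a map from a connected space into $\LL^nBG$ is determined up to homotopy
by the tuple at a base point together with the homomorphism to $G$ induced by
evaluation at $0$. The maps of Section \ref{secCov} therefore translate as
follows, for a finite abelian group $A$:
\[
\begin{array}{l|l}
\LL^n(B\ph) & \ph\colon C_G(a)\to C_H(\ph(a))\\
\text{evaluation at }0 & C_G(a)\leq G\\
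\text{a permutation }\sigma & C_G(a)=C_G(\sigma a)\\
\LL^{n+m}BG=\LL^m\LL^nBG & C_G(a,b)=C_{C_G(a)}(b)\\
\text{iterates of $\tau$ for the space $BA$} & A\x C_G(b)=C_{A\x G}(0\x b).
\end{array}
\]
Here $0\x b$ is the tuple with entries $(0,b_i)$.

The functor $\Lambda$ preserves disjoint unions of spans. It descends to
$\Ho(\Cov)$ because its right leg is $\LL(h)\circ w$. By (A) and (B), it gives an
additive endofunctor of $\AG_+$, and hence of $\AG$. The natural transformations
of Proposition \ref{propLambda} and Lemma \ref{lemIterate} remain natural on
$\AG$, since composition is bilinear.

\subsection{Formulas and properties for $\Ld n$}

Fix $\ell\geq1$, and let $\AG_\ell\subseteq\AG$ be the full subcategory on unions
of groups of exponent dividing $\ell$. As in \cite{RSS1}, we work in $\AG_\ell$;
any finite set of objects lies in one such subcategory. Put $A_n=(\Z/\ell)^n$.
For a commuting $n$-tuple $a$ and $t\in A_n$, let $a^t$ denote the product
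$a_1^{t_1}\dotsm a_n^{t_n}$, which is central in $C_G(a)$.

\begin{definition}
Let $\Ld n(G)=A_n\x\LL^nG$. On the component $A_n\x C_G(a)$, define a homomorphism
$\ev$ to $G$ and an automorphism $\theta$ by
\[
\ev(t,z)=a^tz,\qquad\theta(t,z)=(t,a^tz).
\]
For a morphism $M$ of $\AG_\ell$, let
$\Ld n(M)=\theta^{-1}\circ(A_n\x\Lambda^n(M))\circ\theta$.
\end{definition}

This is an additive endofunctor of $\AG_\ell$. It acts on matrices block by
block, so it is enough to compute it on bisets between groups.

\begin{prop}\label{propFormula}
Let $M$ be a virtual $(G,H)$-biset and $a$ a commuting $n$-tuple in $G$. Write
the restriction of $M$ to $C_G(a)$ as $\sum c_{R,\ph}\,[R,\ph]_{C_G(a)}^H$. For
each pair $(R,\ph)$, let $k_i$ be the least positive integer with
$a_i^{k_i}\in R$, and let $b=(\ph(a_1^{k_1}),\dotsc,\ph(a_n^{k_n}))$. Then the rows
indexed by $a$ in the matrices $\Lambda^n(M)$ and $\Ld n(M)$ are
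\begin{align*}
\Lambda^n(M)_a&=\sum c_{R,\ph}\,[R,\ph]_{C_G(a)}^{C_H(b)},\\
\Ld n(M)_a&=\sum c_{R,\ph}\,
\bigl[\ev^{-1}(R),\ (t,z)\mapsto(t,\ph(a^{t-kt}z))\bigr]_{A_n\x C_G(a)}^{A_n\x C_H(b)},
\end{align*}
where each summand lies in the column indexed by the class of its tuple $b$.
\end{prop}

\begin{proof}
Conjugating $(R,\ph)$ in $C_G(a)$ changes neither $k$ nor $b$, and conjugating
$\ph$ in $H$ conjugates $b$. So each summand depends only on the isomorphism
class $[R,\ph]$. By linearity, we may assume that $M$ is an actual biset, with
span $S=(BG\leftarrow E\xrightarrow{h}BH)$.

Choose a based map $f\in\LL^nBG$ with tuple $a$. Over the component of $f$, the
cover $\LL^nBG\x_{BG}E$, together with its map to $BH$ through $E$, represents
the restriction of $M$ to $C_G(a)$. Each orbit $[R,\ph]$ thus corresponds to a
component of this cover. The component contains a point $(f,e)$ such that $R$ is
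the stabilizer of $e$ in $C_G(a)$ and $\ph=h_*|_R$, for a suitable path from
$h(e)$ to the base point.

An integer $j$ is a period of $\tf$ in the $i$th variable exactly when $a_i^j$
fixes $e$, that is, when $a_i^j\in R$. By Lemma \ref{lemIterate}, the right leg of
$\Lambda^n(S)$ therefore sends $(f,e)$ to a map with tuple $b$. Followed by
evaluation at $0$, this leg is the map to $BH$ through $E$, which induces $\ph$.
Now (B) gives the first formula.

For the second, conjugate $[A_n\x R,\id\x\ph]$ by $\theta$. The subgroup becomes
$\theta^{-1}(A_n\x R)=\ev^{-1}(R)$, and the homomorphism becomes
\[
(t,z)\mapsto\bigl(t,\ b^{-t}\ph(a^tz)\bigr)=\bigl(t,\ \ph(a^{t-kt}z)\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The homeomorphism \eqref{eqShear} for $X=BG$ fixes $(0,f)$, commutes with the
projection to $T^n$, and satisfies $\ev_0\circ\theta=\ev$. Hence it induces
$(t,z)\mapsto(t,a^tz)$ on the fundamental group $\Z^n\x C_G(a)$. For an actual
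biset $M$, the formula above with $\Z^n$ in place of $A_n$ therefore describes
$\Ld n(BM)$ in $\Ho(\Cov)$. Moreover, the reduction map $T^n\to BA_n$ intertwines
the two maps $\theta$ up to homotopy, so it gives a natural transformation
$\Ld n\circ B\Rightarrow B\circ\Ld n$. This is the sense in which $\Z/\ell$ models
the circle.
\end{remark}

\begin{theorem}\label{thmGroups}
The functors $\Ld n\colon\AG_\ell\to\AG_\ell$ satisfy {\rm(i)--(vii)} of Theorem
\ref{thmMain} with $A_n$ in place of $T^n$. Here $\sigma$ permutes the coordinates
of both $A_n$ and the indexing tuples, and $\pev$ and $\iota$ are the
homomorphisms
\begin{align*}
\Z/\ell\x C_G(a_1,\dotsc,a_{n+1})&\to C_G(a_1,\dotsc,a_n),
&(r,z)&\mapsto a_{n+1}^rz,\\
A_{n+m}\x C_G(a,b)&\to A_m\x C_{A_n\x C_G(a)}(0\x b),
&((s,r),z)&\mapsto(r,(s,z)).
\end{align*}
The map $\iota$ is an isomorphism onto the union of the components indexed by
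$m$-tuples with zero $A_n$-coordinate.
\end{theorem}

\begin{proof}
We follow the proof for $\Cov$, now with $F_n=A_n\x\Lambda^n(-)$. The natural
transformations \eqref{eqThree} are built in the same way. By the table,
$\ev_0(t,z)=z$, and $\sigma$ and $\iota$ are the stated maps. The first three
identities in \eqref{eqFour} are immediate from $\theta(t,z)=(t,a^tz)$. For the
fourth, $\theta$ fixes the tuple $0\x b$, and both sides send $((s,r),z)$ to
$(r,(s,a^sb^rz))$ in the component indexed by $0\x b$. Also
$A_n\x\pev=\ev\circ\iota$ when $m=1$. As before, these identities give (iv) and
all the naturality statements. Properties (i) and (ii) hold by definition, and
the last claim is clear from the formula for $\iota$.
\end{proof}

\end{document}
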